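# Total resonant transmission and reflection from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shipman and Tu proved a dichotomy for a mirror-symmetric lossless periodic slab near a generic guided mode. Either the transmittance is continuous, or it equals 1 and 0 on two real-analytic curves with quadratic contact. We give a short proof starting from the variational problem. The reflection and transmission coefficients are proportional to the real and imaginary parts of one analytic function, so the two curves come from the real implicit function theorem. The proof also shows that the continuous alternative never occurs.

## 1. Known results and what is new

The result in question is the theorem "Total transmission and reflection" of Shipman and Tu [1, §3.2]. Theirs is the only complete proof that I know. It compares third- and fourth-order Taylor coefficients in two unitarity identities, then shows by induction that all coefficients of the zero curves are real. It treats separately a degenerate case that the authors could not exclude.

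Parts of the theorem have shorter treatments.

- Popov, Mashev and Maystre [2] observed that symmetry makes reflection and transmission zeros real or pairwise conjugate. Thus a zero that is alone in a conjugation-invariant domain is real; see also Yuan and Lu [3]. This argument assumes that such a zero exists.
- The simplest approach to existence that I know is due to Yuan, Zhang and Lu [4]. They divide the scattering coefficients by a square root of a regularized scattering determinant and apply the real implicit function theorem. They also cover other symmetries. However, they assume that this determinant is jointly analytic and state that no proof is available. They do not treat the order of contact or the continuation of the curves.

Chesnel and Nazarov [5] obtain total transmission and reflection for perturbed symmetric waveguides by asymptotic analysis of an augmented scattering matrix.

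**What is new.** We construct analytic functions $W$ and $\Delta$ on the whole region of one propagating harmonic such that

$$
R=\frac{\operatorname{Re}W}{\Delta},\qquad T=\frac{i\operatorname{Im}W}{\Delta},\qquad |\Delta|=|W|. \tag{1}
$$

This identity gives at once energy conservation, the analyticity of the numerators, and the reality of their zero curves. The proof needs no Taylor-coefficient lemma, induction or case distinction, and no scattering theory at complex frequencies. It establishes the full theorem of [1] and excludes its degenerate alternative. In this setting it also proves the assumption of [4].

**Borrowed ideas.** Reducing to the real implicit function theorem is the idea of [4]. Splitting into even and odd fields is standard, as is writing a one-channel scattering coefficient as $\bar d/d$ with $d$ a Jost function [6]. The continuation argument in §4.3 is a shortened form of the one in [1]. The peak–dip separation (6) below is predicted by single-resonance models [7, 8].

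## 2. Setting and statement

Let $\epsilon(x,z)$ and $\mu(x,z)$ be real, $2\pi$-periodic in $x$, **even in $z$**, and bounded above and below by positive constants. Suppose they equal constants $\epsilon_0,\mu_0$ for $|z|\ge L$. The region of one propagating harmonic is

$$
\mathcal D=\{(\kappa,\omega)\in\mathbb R^2:\ |\kappa|<\omega\sqrt{\epsilon_0\mu_0}<1-|\kappa|\}.
$$

On $\mathcal D$ define the positive numbers

$$
\eta=\sqrt{\epsilon_0\mu_0\omega^2-\kappa^2},\qquad 
\nu=\frac{2\pi\eta}{\mu_0},\qquad
\sigma_m=\sqrt{(m+\kappa)^2-\epsilon_0\mu_0\omega^2}\quad(m\ne0).
$$

Fix $p_0=(\kappa_0,\omega_0)\in\mathcal D$, and put $\tilde\kappa=\kappa-\kappa_0$ and $\tilde\omega=\omega-\omega_0$. *Analytic* means locally given by a convergent power series in the real variables $\kappa,\omega$. Values may be complex, and the conjugate of an analytic function is analytic. A *unit* is a nonvanishing analytic function near $p_0$.

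### 2.1 Textbook facts

Besides the trace theorem, Rellich's compactness theorem and the Lax–Milgram lemma, we use the following.

**(F1) Finite-rank determinants** [9, Ch. III]. For bounded maps $\Phi:\mathbb C^n\to H$ and $\Psi:H\to\mathbb C^n$, with $H$ a Hilbert space, set $\det(I+\Phi\Psi)=\det(I_n+\Psi\Phi)$. This depends only on $\Phi\Psi$. It is multiplicative, invariant under similarity, and conjugated by taking adjoints. It is nonzero exactly when the operator is invertible, and analytic when $\Phi$ and $\Psi$ are.

**(F2) Simple eigenvalues** [9, Ch. VII]. An isolated, algebraically simple eigenvalue of an analytic family of bounded operators continues analytically, together with its rank-one Riesz projection.

**(F3) Analytic implicit function theorem.** If $c$ is analytic, $c(p_0)=0$ and $\partial_\omega c(p_0)\ne0$, then

$$
c=(\tilde\omega+c_1\tilde\kappa+c_2\tilde\kappa^2+\cdots)\cdot(\text{unit})
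$$

for a unique convergent series. The unit equals $\partial_\omega c(p_0)$ at $p_0$. If $c$ is real-valued, all $c_n$ are real.

### 2.2 The scattering problem

Let $\Omega=(-\pi,\pi)\times(-L,L)$, and let $H$ be the space of $x$-periodic functions in $H^1(\Omega)$. Write $u(x,\pm L)=\sum_m u_m^\pm e^{imx}$. With $\nabla_\kappa=\nabla+i(\kappa,0)$, define operators on $H$ by

$$
\langle Qu,v\rangle=\int_\Omega\Big(\mu^{-1}\nabla_\kappa u\cdot\overline{\nabla_\kappa v}-\omega^2\epsilon\,u\bar v\Big)
+\frac{2\pi}{\mu_0}\sum_{\pm}\sum_{m\ne0}\sigma_m u_m^\pm\overline{v_m^\pm},
$$

$$
\langle Zu,v\rangle=u_0^+\overline{v_0^+}+u_0^-\overline{v_0^-},\qquad M=Q-i\nu Z.
$$

Both $Q$ and $Z$ are self-adjoint. They are bounded by the trace inequality $\sum_m(1+|m|)|u_m^\pm|^2\le \mathrm{const}\,\|u\|^2$.

These operators are analytic on $\mathcal D$. Only the infinite sum needs comment. The polynomials

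$$
\sigma_m^2/m^2=(1+\kappa/m)^2-\epsilon_0\mu_0\omega^2/m^2
$$

have uniformly bounded coefficients. At a given point of $\mathcal D$ they are positive and tend to 1 as $|m|\to\infty$. Hence the functions $\sigma_m/|m|$ are holomorphic and uniformly bounded on a common complex neighborhood of that point. Cauchy's estimates and the trace inequality then give a norm-convergent Taylor series for $Q$.

The variational scattering problem of [1], for the incident wave $e^{i\eta(z+L)}$, is

$$
\langle Mu,v\rangle=-2i\nu\,\overline{v_0^-}\qquad(v\in H). \tag{2}
$$

When $M$ is invertible, the reflection and transmission coefficients are given by

$$
u_0^-=1+e^{2i\eta L}R,\qquad u_0^+=e^{2i\eta L}T. \tag{3}
$$

A guided mode is a nonzero element of $\ker M$.

### 2.3 The hypotheses of Shipman and Tu

Define $C$ by $\langle Cu,v\rangle=\langle Mu,v\rangle+(1+\omega^2)\int_\Omega\epsilon u\bar v$. It is coercive, hence invertible. The operator $A=C^{-1}M$ is analytic and is the identity plus a compact operator.

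**(H1)** Zero is an algebraically simple eigenvalue of $A(p_0)$.

Let $\lambda$ be the analytic continuation of this eigenvalue, and let $\ell$ be a nonzero constant multiple of $\lambda$. Put $a=\ell R$ and $b=\ell T$. We show in §3 that $a$ and $b$ extend analytically near $p_0$ and vanish at $p_0$.

**(H2)** The derivatives $\partial_\omega\ell$, $\partial_\omega a$, $\partial_\omega b$ are nonzero at $p_0$.

Normalize $\partial_\omega\ell(p_0)=1$. By (F3),

$$
\begin{aligned}
\ell&=(\tilde\omega+\ell_1\tilde\kappa+\ell_2\tilde\kappa^2+\cdots)\cdot(\text{unit}),\\
a&=(\tilde\omega+r_1\tilde\kappa+r_2\tilde\kappa^2+\cdots)\cdot(\text{unit}),\\
b&=(\tilde\omega+t_1\tilde\kappa+t_2\tilde\kappa^2+\cdots)\cdot(\text{unit}).
\end{aligned}\tag{4}
$$

**(H3)** $\operatorname{Im}\ell_2>0$.

The zero sets of $a$ and $b$ are thus given by $\omega=f_a(\kappa)$ and $\omega=f_b(\kappa)$, where

$$
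f_a=\omega_0-\sum_{n\ge1}r_n\tilde\kappa^n,\qquad f_b=\omega_0-\sum_{n\ge1}t_n\tilde\kappa^n. \tag{5}
$$

A priori these functions are complex-valued.

**Theorem.** *Assume (H1)–(H3).*

**(A)** *All $r_n$ and $t_n$, $n\geq 1$, are real. The functions $R(\kappa_0,\cdot)$ and $T(\kappa_0,\cdot)$ extend continuously to $\omega_0$, with values*

$$
\partial_\omega a(p_0)=r_0e^{i\gamma},\qquad \partial_\omega b(p_0)=it_0e^{i\gamma}.
$$

*Here $r_0>0$, $t_0\ne0$ and $\gamma$ are real, and $r_0^2+t_0^2=1$.*

**(B)** *For small real $\tilde\kappa\ne0$, we have $|T|=1$ at $\omega=f_a(\kappa)$ and $T=0$ at $\omega=f_b(\kappa)$. The two curves have exactly quadratic contact at $p_0$:*

$$
r_1=t_1=\ell_1,\qquad |r_2-t_2|=\frac{\operatorname{Im}\ell_2}{|r_0t_0|}>0. \tag{6}
$$

**(C)** *There is an analytic function $c$ on $\mathcal D$ that equals $a$ times a unit near $p_0$. For every such $c$, the function $f_a$ extends to a real-valued analytic function $g$ on an interval $(\kappa_1,\kappa_2)\ni\kappa_0$, with graph in $\mathcal D\cap\{c=0\}$. At each endpoint $g$ has a limit, and the limiting point either lies on $\partial\mathcal D$ or satisfies $\partial_\omega c=0$. The same holds for $b$ and $f_b$.*

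Parts (i) and (ii) of the theorem in [1] are (A) and (C) under the extra assumption $r_2\ne t_2$. Its part (iii), the continuous alternative, concerns the case $r_2=t_2$, which (B) excludes.

In part (ii), [1] treats $a$ and $b$ as analytic on all of $\mathcal D$, although $\ell$ is defined only locally. Statement (C) covers that situation by taking $c=a$ or $c=b$, and it remains valid when they do not extend.

## 3. The determinant identity

**Lemma 1.** *There are analytic functions $W,\Delta$ on $\mathcal D$ with $|W|=|\Delta|$ such that $\Delta\ne0$ exactly where $M$ is invertible, and (1) holds there.*

*Proof.* Since $\mathcal D$ is bounded and $\sigma_m>0$, there are constants $\delta,k>0$ such that, throughout $\mathcal D$,

$$
\langle Qu,u\rangle+k\|u\|_{L^2}^2\ge2\delta\|u\|^2.
$$

By Rellich's theorem, the form $k\|u\|_{L^2}^2$ is represented by a compact positive operator on $H$. Discard its eigenvalues smaller than $\delta$ to obtain a fixed self-adjoint operator $F$ of finite rank. Then $B=Q+F\ge\delta$ on $\mathcal D$, and

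$$
B^{-1}M=I-B^{-1}(F+i\nu Z)
$$

is the identity plus a finite-rank operator.

All these operators commute with the reflection $z\mapsto-z$. They therefore preserve the orthogonal subspaces $H_{\rm e}$ and $H_{\rm o}$ of even and odd functions. Define analytic functions on $\mathcal D$ by

$$
d_j=\det\big(B^{-1}M|_{H_j}\big)\quad(j={\rm e},{\rm o}),\qquad
W=\overline{d_{\rm e}}\,d_{\rm o},\qquad 
\Delta=-e^{2i\eta L}d_{\rm e}d_{\rm o}.
$$

Clearly $|W|=|\Delta|$, and $\Delta\ne0$ exactly where $M$ is invertible.

At such a point let $u=u^{\rm e}+u^{\rm o}$ solve (2), and write $\tau w=w_0^-$. For $v,w\in H_j$, parity and (2) give

$$
\langle(M^*-M)w,v\rangle=2i\nu\langle Zw,v\rangle=4i\nu\,\tau w\,\overline{\tau v}=-2\,\tau w\,\langle Mu^j,v\rangle.
$$

Thus $M^*=M(I-2u^j\tau)$ on $H_j$. Since $B$ is self-adjoint, taking determinants on $H_j$ yields

$$
\overline{d_j}=\det(M^*B^{-1})=\det(B^{-1}M^*)=d_j\,(1-2\tau u^j).
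$$

Finally, $u_0^-=\tau u^{\rm e}+\tau u^{\rm o}$ and $u_0^+=\tau u^{\rm e}-\tau u^{\rm o}$. So (3) becomes

$$
e^{2i\eta L}R=-\frac12\left(\frac{\overline{d_{\rm e}}}{d_{\rm e}}+\frac{\overline{d_{\rm o}}}{d_{\rm o}}\right),\qquad
e^{2i\eta L}T=-\frac12\left(\frac{\overline{d_{\rm e}}}{d_{\rm e}}-\frac{\overline{d_{\rm o}}}{d_{\rm o}}\right).
$$

This is (1). ∎

The next lemma connects $\Delta$ to the eigenvalue in which the hypotheses are stated.

**Lemma 2.** *Under (H1), $\ell=U\Delta$ for a unit $U$, and the gradient of $\lambda$ at $p_0$ is real.*

*Proof.* Let $P$ be the Riesz projection of $A$ for $\lambda$. Let $\varphi$ span $\ker M(p_0)$, and put $\psi=P\varphi$. Then $P$ has the analytic rank-one factorization $Pw=\psi\,\langle Pw,\varphi\rangle/\langle\psi,\varphi\rangle$.

The operator $G=A+(1-\lambda)P$ equals $I$ on $\operatorname{ran}P$ and $A$ on $\ker P$. It is therefore invertible near $p_0$, and $A=G\,(I+(\lambda-1)P)$. The invertible operator

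$$
B^{-1}CG=B^{-1}M+(1-\lambda)B^{-1}CP
$$

is the identity plus an analytic finite-rank term, so its determinant is a unit. The first claim follows from

$$
d_{\rm e}d_{\rm o}=\det(B^{-1}CA)=\det(B^{-1}CG)\,\lambda .
$$

At $p_0$ we have $0=\operatorname{Im}\langle M\varphi,\varphi\rangle=-\nu(|\varphi_0^+|^2+|\varphi_0^-|^2)$. Hence $Z\varphi=0$ and $M^*\varphi=0$. Apply $\partial=\partial_\kappa$ or $\partial_\omega$ to $M\psi=\lambda C\psi$ at $p_0$, and pair with $\varphi$:

$$
\langle(\partial Q)\varphi,\varphi\rangle=\partial\lambda\cdot(1+\omega_0^2)\int_\Omega\epsilon|\varphi|^2. \tag{7}
$$

The left side is real because $Q$ is self-adjoint. So $\partial\lambda(p_0)$ is real. ∎

The two lemmas give, near $p_0$,

$$
a=U\operatorname{Re}W,\qquad b=iU\operatorname{Im}W,\qquad |a|^2+|b|^2=|\ell|^2. \tag{8}
$$

In particular, $a$ and $b$ are analytic and vanish at $p_0$.

## 4. Proof of the theorem

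### 4.1 Part (A)

By (8), $a$ and $b$ are units times real-valued analytic functions. By (F3), all $r_n$ and $t_n$ are real.

Since $W(p_0)=0$, (8) also shows that $\partial_\omega b/\partial_\omega a$ is purely imaginary at $p_0$. The two derivatives therefore have the stated form. On the line $\kappa=\kappa_0$ we have $\ell=\tilde\omega+O(\tilde\omega^2)$, so $a/\ell$ and $b/\ell$ tend to these derivatives. The last identity in (8) then gives $r_0^2+t_0^2=1$.

### 4.2 Part (B)

By Lemma 2, $\ell_1=(\partial_\kappa\lambda/\partial_\omega\lambda)(p_0)$ is real. At real points, the first factor of $\ell$ in (4) therefore has imaginary part $(\operatorname{Im}\ell_2)\tilde\kappa^2+O(\tilde\kappa^3)$. It equals $\tilde\omega$ when $\tilde\kappa=0$. So $p_0$ is an isolated real zero of $\ell$. Away from $p_0$, (8) gives $|T|=1$ on $\{a=0\}$ and $T=0$ on $\{b=0\}$.

Fix $s\in\mathbb R$ and restrict to the real parabola $\tilde\omega=-\ell_1\tilde\kappa+s\tilde\kappa^2$. There

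$$
\ell=(s+\ell_2)\tilde\kappa^2+O(\tilde\kappa^3).
$$

Since $|a|,|b|\le|\ell|$, (4) forces $r_1=t_1=\ell_1$. Now divide $|a|^2+|b|^2=|\ell|^2$ by $\tilde\kappa^4$ and let $\tilde\kappa\to0$:

$$
r_0^2(s+r_2)^2+t_0^2(s+t_2)^2=|s+\ell_2|^2.
$$

Minimizing both sides over $s$, and using $r_0^2+t_0^2=1$, gives

$$
r_0^2t_0^2(r_2-t_2)^2=(\operatorname{Im}\ell_2)^2.
$$

This proves (6).

### 4.3 Part (C)

By (8), one may take $c=\operatorname{Re}W$ for $a$ and $c=\operatorname{Im}W$ for $b$. Now let $c$ be any function as in (C). Let $g:(\kappa_1,\kappa_2)\to\mathbb R$ be the maximal analytic continuation of $f_a$ or $f_b$ with graph in $\mathcal D$. By the identity theorem, $c(\kappa,g(\kappa))=0$. We treat the endpoint $\kappa_2$; the other is identical.

Suppose the bounded function $g$ has no limit at $\kappa_2$. Let $J$ be the open interval between its lower and upper limits. The inequalities

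$$
|\kappa_2|\le\omega\sqrt{\epsilon_0\mu_0}\le1-|\kappa_2|
$$

hold on $J$, and they are strict because $J$ is open. Thus $\{\kappa_2\}\times J\subset\mathcal D$.

The function $g$ takes each value $\omega\in J$ at points accumulating at $\kappa_2$. Hence $c(\cdot,\omega)$ vanishes identically for each such $\omega$. So $c$ vanishes on a nonempty open set, and therefore on $\mathcal D$. This contradicts $\partial_\omega c(p_0)\ne0$.

The graph of $g$ therefore tends to a point $q\in\overline{\mathcal D}$. Suppose $q\in\mathcal D$ and $\partial_\omega c(q)\ne0$. Apply (F3) at $q$ to the real function $\operatorname{Re}\big(c/\partial_\omega c(q)\big)$. Its zero set near $q$ is a real-analytic graph containing the nearby part of the graph of $g$. This continues $g$ beyond $\kappa_2$, contradicting maximality. ∎

## 5. Two by-products

**The condition $\partial_\omega\ell(p_0)\ne0$ follows from (H1).** Since $\partial_\omega\sigma_m<0$, the left side of (7) is strictly negative for $\partial=\partial_\omega$.

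**The analyticity assumption of [4] holds for mirror-symmetric slabs under (H1).** In the convention of [4], the scattering matrix has determinant $\det S=e^{4i\eta L}(R^2-T^2)$. By (1), this equals $\bar d/d$, where $d=d_{\rm e}d_{\rm o}$. By Lemma 2 and (F3), $d=(\omega-\omega_\star(\kappa))V$, where $\omega_\star$ is the complex resonance frequency and $V$ is a unit. The function assumed in [4] to be analytic is therefore

$$
\frac{\omega-\omega_\star(\kappa)}{\omega-\overline{\omega_\star(\kappa)}}\,\det S=\frac{\overline V}{V},
$$

which is analytic near $p_0$.
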